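# Partition-based Heaps without a Potential Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodal, Iacono, Rysgaard, and Wild showed that $O(\lg n)$ unordered linked lists, separated by pivots, suffice for a priority queue with $O(\lg\lg n)$ time Insert and Decrease-Key and $O(\lg n)$ amortized time Delete-Min. We give a simpler proof of this theorem. We maintain the lists so that each one is created between two consecutive power-of-two ranks. The number of lists can then be counted directly, and the amortized analysis reduces to one observation: by the time a list is partitioned, it has been visited at least as often as it has elements.

## 1 Introduction

We consider comparison-based priority queues with three operations:

- Insert$(e)$ stores the element $e$ and returns a pointer to it.
- Delete-Min$()$ takes out an element of least key and returns it.
- Decrease-Key$(\mathit{ptr},\mathit{key})$ lowers the key of the element at $\mathit{ptr}$ to $\mathit{key}$.

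Most heaps with a fast Decrease-Key are built from trees. Brodal, Iacono, Rysgaard, and Wild [5] showed that unordered lists are enough. The simplest of their three structures, the *lazy partition heap* (LP heap), stores $n$ elements in at most $2\lg n+1$ lists. It performs Insert and Decrease-Key in $O(\lg\lg n)$ time, both worst-case and amortized, and Delete-Min in $O(\lg n)$ amortized time. It is deterministic and can run on a pointer machine with bounded indegree.

We prove all of these guarantees (Theorem 3.3) in the same framework, using a new rule for maintaining the lists. The proof consists of two short lemmas and needs neither a potential function nor an induction on list sizes. As in [5], the only outside ingredient is linear-time selection.

Throughout, $\lg$ is the base-two logarithm and $n$ is the current number of elements, read as $\max\{n,4\}$ inside $O(\cdot)$. Amortized bounds mean that every sequence of operations on an initially empty heap takes total time at most the sum of their bounds.

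### 1.1 Previous Work

Fibonacci heaps [6] and their successors achieve constant amortized time for Insert and Decrease-Key with more elaborate structures; see the survey [4]. Here we discuss only the work closest to ours.

**LP heaps and lazy search trees.** The analysis of LP heaps [5, Section 3] is the simplest earlier proof that we know. It adapts ideas from the lazy search trees of Sandlund and Wild [11], who point to related ideas of Mortensen and Pettie [8].

Write $s_j$ for the number of elements in front of the $j$th list $S_j$. On Delete-Min, an LP heap halves its first list, and then concatenates neighbors as long as some pair has $|S_j|+|S_{j+1}|<s_j$. An induction shows that the $s_j$ grow exponentially. The time bounds follow from the potential
$$\beta\sum_j\max\{0,\ |S_j|-s_j\},$$
where $\beta$ is tuned to the cost of selection. Its change is bounded for five kinds of events: insertion, key decrease, removal of the minimum, halving, and concatenation.

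We owe to this analysis the idea that the elements in front of a list act as a buffer, and that each deletion can pay one unit to every list. Our contribution is a rule under which the buffer needs to be examined only once, when the list is created. The change of rule is needed for our argument. In an LP heap, the lower half of a split can be large, has no buffer, and is scanned again by the next Delete-Min, so Lemma 3.2 below is false for LP heaps.

**Quickheaps and radix heaps.** Partitioning the first list all the way down to one element goes back to quickheaps [9]. Their refinements [3, 10] have logarithmic bounds for insertion. Our cutting step also resembles the radix heap [1], which spreads its first nonempty bucket over ranges of integer keys whose widths double. We use ranges of ranks instead.

## 2 Partition-based Heap Framework

We recall the framework of [5]. Ties are broken by insertion order, so all keys are distinct. The heap consists of sets $S_1,\dots,S_\ell$ and *pivots*
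$$-\infty=p_1<p_2<\dots<p_\ell<p_{\ell+1}=+\infty,$$
where $S_i$ holds the elements with keys in $[p_i,p_{i+1})$. A finite pivot is a copy of a key, so later operations on its element do not affect it.

Each set $S_i$ is an unordered doubly-linked list with a header that stores $|S_i|$ and $p_i$. An array $T$ holds the headers in order. Sets may be empty, and an empty heap consists of a single empty set. Nodes are moved by relinking, so pointers to elements stay valid.

The two *updates* do no restructuring:

- Insert finds the set for the new key by binary search in $T$, appends the element, and increments the size.
- Decrease-Key finds the element's set by binary search for the old key, unlinks the node, and decrements the size. It then inserts the same node with its new key.

Both take $O(1+\lg\ell)$ time in the worst case.

Delete-Min uses two primitives. First, two neighboring sets can be concatenated in constant time, with the result keeping the smaller pivot. Second, the $r$th smallest of $m$ keys in a linked list can be found deterministically in $O(m)$ time, for any $1\le r\le m$ [2]. One more scan then partitions the list at that key.

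## 3 Octave Heaps

The *rank* of an element is its position in the sorted order of the current heap, the minimum having rank 1. Every nonempty set occupies an interval of ranks. We divide the ranks into *octaves*
$$\{1\},\quad\{2,3\},\quad\{4,\dots,7\},\quad\dots,\quad\{2^k,\dots,2^{k+1}-1\},\quad\dots$$
A nonempty set either lies *inside* one octave or *crosses* a border between octaves. Delete-Min follows this rule:

> *Cut the first set at the octave borders, and join sets that lie inside the same octave.*

In particular, **every new nonempty set is created inside an octave.**

```
after Open:  [1 ........ 5] [6,7] [8..10] [11..14] [15..23] [24,25] [26..30]
after Cut:   [1][2,3] [4,5] [6,7] [8..10] [11..14] [15..23] [24,25] [26..30]
after Join:  [1][2,3] [4 ..... 7] [8 ......... 14] [15..23] [24 ........ 30]
```

*Figure 1: A Delete-Min, with each set shown as its interval of ranks. The set with ranks 15 to 23 crosses a border and is left alone.*

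### 3.1 Operations

Insert and Decrease-Key are as in Section 2. Delete-Min has three steps.

1. **Open.** Scan the first nonempty set and remove its minimum, which will be returned. From here on, ranks refer to the remaining elements.
2. **Cut.** Replace the opened set by new sets, one for each octave that it meets. Each takes its smallest key as its pivot.
3. **Join.** Discard all empty sets and their pivots. Whenever two or more sets lie inside the same octave, concatenate them all into one new set.

Finally, reset the first pivot to $-\infty$ and rebuild $T$. If no element remains, start again with one new empty set.

**Lemma 3.1.** *A heap with $n\ge1$ elements has $\ell\le2\lg n+1$ sets.*

*Proof.* The ranks $1,\dots,n$ meet $\lfloor\lg n\rfloor+1$ octaves, with $\lfloor\lg n\rfloor$ borders between them. After a Delete-Min, no set is empty, at most one set lies inside each octave, and at most one crosses each border. Updates neither change $\ell$ nor decrease $n$, and an empty heap has $\ell=1$. ∎

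A Delete-Min that opens a set of $m$ elements takes $O(m+\lg n)$ time, as follows.

Open is a single scan, which leaves the ranks $1,\dots,m-1$ in the opened set. If $m>1$, let $r$ be the largest power of two below $m$. Cut uses selection to split off the ranks $\ge r$, then the ranks $\ge r/2$, and so on. The lists it processes have total length at most $m+r+r/2+\dots<3m$.

Join makes one pass over the $O(\lg n)$ headers. A running sum of the sizes gives each set's interval of ranks, and repeated doubling gives the borders. Sets inside the same octave are consecutive, so each concatenation takes constant time. Rebuilding $T$ also takes $O(\lg n)$ time.

### 3.2 Amortized Cost

It remains to bound the total size of the opened sets. A set keeps its identity as elements enter and leave it. It ceases to exist when it is opened, concatenated, or discarded, so it is opened at most once.

We say that an update *visits* the one set to which it appends an element. A Delete-Min *visits* every set that exists when the operation starts.

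**Lemma 3.2.** *A set that has $m$ elements when it is opened has received at least $m$ visits.*

*Proof.* Suppose the set $S$ was created with $b$ elements. Each element added later came with a visit by an update, so it suffices to find $b$ visits by Delete-Min.

If $b>0$, then $S$ was created inside an octave $\{2^k,\dots,2^{k+1}-1\}$. Thus $b\le2^k$, and at least $2^k-1$ elements lay in sets before $S$. Since keys never increase, these elements stay before $S$ until they are deleted. Only the first nonempty set is ever opened, so $S$ must wait through at least $2^k-1$ Delete-Min operations. Together with the one that opens $S$, these give at least $2^k\ge b$ visits. ∎

**Theorem 3.3.** *The octave heap is a deterministic partition-based heap that stores $n\ge1$ elements in at most $2\lg n+1$ unordered lists and $O(n)$ space. Insert and Decrease-Key take $O(\lg\lg n)$ time, both worst-case and amortized, and Delete-Min takes $O(\lg n)$ amortized time. The same bounds hold on a pointer machine with bounded indegree.*

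*Proof.* Lemma 3.1 gives the number of lists, the space bound, and the worst-case time of updates. A Delete-Min costs $O(\lg n)$, plus $O(1)$ for each element of the opened set. By Lemma 3.2, charging $O(1)$ to every visit covers the second term. An update makes one visit and a Delete-Min makes at most $2\lg n+1$, which proves the amortized bounds.

On a pointer machine, store $T$ as a balanced search tree, as in [5]. Each Delete-Min rebuilds it from the sorted headers in $O(\ell)$ time. Elements do not point to the header of their set except as list neighbors, so all indegrees are bounded. ∎

### 3.3 Extensions

The proof is now complete. The additional operations that [5] gives for LP heaps carry over as well.

**Further operations.** To delete an arbitrary element, decrease its key to a special value below all ordinary keys and call Delete-Min. To increase a key, delete the element and insert its node again. Both take $O(\lg n)$ amortized time.

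To build a heap, insert the $n$ elements into an empty one. Since $\ell=1$ throughout, each insertion takes constant time and makes one visit. The amortized cost is $O(n)$ in total.

For Find-Min in constant time, keep a pointer to the minimum. An update maintains it with one comparison, and Delete-Min restores it by scanning the new first set. That set is the next to be opened, so it is scanned in this way only once. Applying Lemma 3.2 to a hypothetical immediate Delete-Min shows that its size exceeds its visits so far by at most one. The amortized bounds are therefore unchanged.

**Partitioning.** Randomized quickselect [7], which takes expected linear time, may replace deterministic selection. The sets and pivots do not depend on the random choices. Both lemmas thus hold as stated, and the amortized bounds hold in expectation.

## 4 Conclusion

Aligning new lists with fixed octaves of ranks replaces both parts of the earlier analysis. There are few lists because there are few octaves. Partitioning is cheap because an octave has only one more rank than all earlier octaves together, so a new list waits long enough to pay for its initial contents.

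Our rule uses selection at exact ranks. LP heaps also have a randomized variant that performs just one random partition per Delete-Min [5], and we make no claim about which approach is faster in practice.
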